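\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mx}{\mathtt{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Mullineux conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Over a field $k$ of characteristic $p$, the irreducible representations
$D^\mu$ of the symmetric group $S_d$ are indexed by the $p$-regular
partitions $\mu$ of $d$, see \cite{J1}. Twisting by the sign character
permutes these representations, and one would like to read off the
permutation from the Young diagrams. In characteristic zero it is given by
transposing the diagram. For $p>0$, Mullineux \cite{M} proposed a rule in
1979: take the diagram apart by repeatedly removing its $p$-rim, record two
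numbers at each stage, modify one of them, and reassemble.

The first proof of his conjecture came in two parts. Kleshchev \cite{K}
derived a different rule from his modular branching theorems, and Ford and
Kleshchev \cite{FK} showed that the two rules agree. The second part was
later shortened by Bessenrodt and Olsson \cite{BO} and by Xu \cite{Xu2}.
More recent descriptions of the involution, due to Jacon \cite{Ja} and
Fayers \cite{F}, use crystal isomorphisms and also rest on Kleshchev's
theorem. A proof independent of branching rules was found by Brundan and
Kujawa \cite{BK}, and extended to Hecke algebras by Du, Lin and Zhou
\cite{DLZ}. It passes by Schur--Weyl duality to the supergroup $GL(n|n)$,
applies Serganova's odd reflections there, and recognizes the outcome as a
third rule, which Xu \cite{Xu1} had shown to be equivalent to Mullineux's;
see also \cite{BOX}.

In this article we verify Mullineux's rule directly, by a few lines of
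calculation in the group algebra $kS_d$. No supergroups, Schur algebras,
branching rules or crystals are involved, and there is no intermediate
algorithm. The only results quoted are two textbook facts about the
construction of $D^\mu$, stated as (J1) and (J2) below. The argument works
over every field.

Here is the idea. Given an irreducible module $D$, apply to it the largest
symmetrizer that does not kill it, say on $r$ letters. The image $RD$ is an
irreducible module for $S_{d-r}$. In the same way, the largest
antisymmetrizer that does not kill $D$, say on $s$ letters, produces an
irreducible module $CD$. We show that $CRD\cong RCD$. Moreover, if $a$ is
the number of letters lost in passing from $D$ to this module, then
$$
r+s=a\ \text{ when } p\mid a,\qquad r+s=a+1\ \text{ when } p\nmid a.
$$
These two statements do both halves of the job. By induction on the number
of rows, they force $CR$ to be removal of the $p$-rim. And since the sign
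twist exchanges $R$ with $C$ and $r$ with $s$, the displayed relation is
precisely Mullineux's modification.

The closest earlier work is \cite{BK}, which suggested this approach: our
Theorem~\ref{commute} is a counterpart inside $kS_d$ of a single odd
reflection. The gain comes from making the reflection in the group algebra,
and from removing one row and one column at a time, which leads to the
$p$-rim itself. Further debts are recorded in Remark~\ref{credit} and
before Lemma~\ref{rim}.

There are three more sections. In \S\ref{S:sym} we define $R$ and $C$, show
that they preserve irreducibility, and use $R$ to recover the partition
labeling a module. In \S\ref{S:commute} we prove that $R$ and $C$ commute.
In \S\ref{S:mull} we identify their composite with $p$-rim removal and
deduce the conjecture.

\section{Symmetrizers and antisymmetrizers}\label{S:sym}

Let $k$ be any field, of characteristic $p\geq 0$. For a finite set $X$,
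possibly empty, $S_X$ denotes the symmetric group on $X$, acting on the left.
We regard a $kS_X$-module as a $kS_{|X|}$-module by numbering the elements
of $X$; its isomorphism class does not depend on the numbering. For
$A\subseteq X$ and $j\in X\setminus A$, put
\begin{align*}
x_A&=\sum_{g\in S_A}g, & e_{A,j}&=1+\sum_{i\in A}(i\;j),\\
y_A&=\sum_{g\in S_A}\sgn(g)\,g, & f_{A,j}&=1-\sum_{i\in A}(i\;j).
\end{align*}
Conjugation by $g\in S_X$ takes $x_A$ to $x_{gA}$ and $y_A$ to $y_{gA}$, and
elements attached to disjoint sets commute. Splitting $S_{A\cup\{j\}}$ into
cosets of $S_A$ gives
\begin{equation}\label{coset}
x_{A\cup\{j\}}=e_{A,j}\,x_A=x_A\,e_{A,j},\qquad
y_{A\cup\{j\}}=f_{A,j}\,y_A=y_A\,f_{A,j}.
\end{equation}
We also have the classical relation
\begin{equation}\label{vanish}
x_Ay_B=y_Bx_A=0\qquad\text{if }|A\cap B|\geq 2.
\end{equation}
Indeed, for a transposition $\tau\in S_{A\cap B}$, the element $x_A$ is
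divisible on either side by $1+\tau$, the element $y_B$ is divisible on
either side by $1-\tau$, and $(1+\tau)(1-\tau)=0$.

Now let $D$ be a non-zero $kS_X$-module. Define
$$
r(D)=\max\{|A| : x_AD\neq 0\},\qquad s(D)=\max\{|B| : y_BD\neq 0\}.
$$
Both are positive when $X\neq\varnothing$. Choosing subsets with $|A|=r(D)$
and $|B|=s(D)$, we set
$$
RD=x_AD,\qquad CD=y_BD.
$$
These are non-zero modules for $S_{X\setminus A}$ and $S_{X\setminus B}$
respectively, independent of the choices up to isomorphism. By maximality,
$x_{A\cup\{j\}}$ kills $D$ for $j\notin A$ and $y_{B\cup\{i\}}$ kills $D$
for $i\notin B$. So (\ref{coset}) gives
\begin{align}
\sum_{i\in A}(i\;j)\,u&=-u\qquad\text{for }u\in x_AD,\ j\notin A,\label{maxx}\\
\sum_{j\in B}(i\;j)\,u&=u\phantom{-}\qquad\text{for }u\in y_BD,\ i\notin B.\label{maxy}
\end{align}
The automorphism $g\mapsto\sgn(g)g$ of $kS_X$ exchanges $x_A$ and $y_A$.
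Therefore $r(D\otimes\sgn)=s(D)$, and
\begin{equation}\label{twist}
R(D\otimes\sgn)\cong (CD)\otimes\sgn,\qquad
C(D\otimes\sgn)\cong (RD)\otimes\sgn.
\end{equation}

\begin{lemma}\label{irred}
If $D$ is irreducible, then so are $RD$ and $CD$.
\end{lemma}

\begin{proof}
By (\ref{twist}) it is enough to treat $RD=x_AD$. Let $W$ be a non-zero
$kS_{X\setminus A}$-submodule of $x_AD$. For $K\subseteq X$, put
$$
W_K=\sum_{g\in S_X,\ gA\supseteq K}gW.
$$
Then $W_\varnothing=D$ because $D$ is irreducible, and $W_A=W$ because $W$
is stable under $S_A\times S_{X\setminus A}$. We claim that
$$
e_{K,j}W_K\subseteq W_{K\cup\{j\}}\qquad\text{for }j\notin K.
$$
Take $u\in gW$ with $gA\supseteq K$, and note that $u\in x_{gA}D$. If
$j\in gA$, then $e_{K,j}u=(|K|+1)u$, which lies in
$gW\subseteq W_{K\cup\{j\}}$. If $j\notin gA$, then (\ref{maxx}) for the set
$gA$ gives
$$
e_{K,j}u=-\sum_{i\in gA\setminus K}(i\;j)\,u.
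$$
Here $(i\;j)u\in (i\;j)gW$ and $(i\;j)gA\supseteq K\cup\{j\}$, so each term
lies in $W_{K\cup\{j\}}$. This proves the claim. Together with (\ref{coset})
and induction on $|K|$, it shows that $x_KD\subseteq W_K$ for all $K$.
Taking $K=A$, we get $x_AD\subseteq W$.
\end{proof}

Define the \emph{label} of an irreducible $kS_d$-module $D$ to be the
sequence
$$
\ell(D)=\bigl(r(D),\,r(RD),\,r(R^2D),\,\dots\bigr),
$$
whose terms are eventually zero and sum to $d$. To compare it with the usual
parametrization, we recall the construction in \cite{J1}. For a partition
$\mu$ of $d$, let $M^\mu$ be the permutation module on the $\mu$-tabloids
$\{t\}$, with the invariant bilinear form for which they are orthonormal.
For a tableau $t$, let $\kappa_t$ be the product of the elements $y_B$ as $B$
runs over the columns of $t$. The Specht module $S^\mu\subseteq M^\mu$ is
generated by $v_t=\kappa_t\{t\}$ for any one $\mu$-tableau $t$, and
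$D^\mu=S^\mu/(S^\mu\cap (S^\mu)^\perp)$. We need the following two facts.
\begin{itemize}
\item[(J1)] \cite[4.12, 11.5]{J1} As $\mu$ runs over the $p$-regular
partitions of $d$ (all partitions if $p=0$), $D^\mu$ runs over the
irreducible $kS_d$-modules, each occurring once up to isomorphism.
\item[(J2)] \cite[4.6, 4.7]{J1} If $\kappa_tM^\mu\neq0$, then the shape of
$t$ dominates $\mu$. If $t$ has shape $\mu$ and $u\in M^\mu$, then
$\kappa_tu$ is a multiple of $v_t$.
\end{itemize}
Looking at the coefficient of $\{t\}$ shows that the multiple in (J2) is
$\langle u,v_t\rangle v_t$.

As in \cite{BK}, it is convenient to transpose all partitions. Call
$\lambda$ \emph{restricted} if its conjugate $\lambda'$ is $p$-regular, that
is, if $p=0$ or $\lambda_i-\lambda_{i+1}<p$ for all $i$. For such $\lambda$
put
\begin{equation}\label{Ddef}
D_\lambda=D^{\lambda'}\otimes\sgn.
\end{equation}
This agrees with the notation of \cite[Remark 5.10]{BK}. By (J1), the
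$D_\lambda$ are again a complete list of the irreducible modules.

\begin{lemma}\label{label}
For every restricted partition $\lambda$, we have $\ell(D_\lambda)=\lambda$.
Consequently, every irreducible module $D$ is isomorphic to $D_{\ell(D)}$,
and
$$
r(D_\lambda)=\lambda_1,\qquad RD_\lambda\cong D_{(\lambda_2,\lambda_3,\dots)}.
$$
\end{lemma}

\begin{proof}
Let $d=|\lambda|$. For a composition $\nu$ of $d$, choose disjoint sets $A_i$
of sizes $\nu_i$ and put $x_\nu=\prod_i x_{A_i}$, $y_\nu=\prod_i y_{A_i}$.
For any irreducible $D$, the label $\ell(D)$ is the lexicographically largest
$\nu$ with $x_\nu D\neq0$. This follows by induction on $d$, since
$x_\nu D\neq 0$ forces $\nu_1\leq r(D)$, and when $\nu_1=r(D)$ we have
$x_\nu D=x_{(\nu_2,\nu_3,\dots)}RD$. Reordering the parts of $\nu$ does not
affect whether $x_\nu D$ vanishes, so the largest $\nu$ is a partition.

Thus, with $\mu=\lambda'$, we must find the largest partition $\nu$ such
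that $y_\nu D^\mu\neq0$. Now $y_\nu=\kappa_t$ for a tableau $t$ of shape
$\nu'$. If $\kappa_tD^\mu\neq 0$, then $\nu'$ dominates $\lambda'$ by (J2),
whence $\nu\leq\lambda$ lexicographically. Conversely, let $t$ have shape
$\mu$. As $v_t$ generates $S^\mu$ and $D^\mu\neq0$, we have
$v_t\notin(S^\mu)^\perp$. Pick $u\in S^\mu$ with
$\langle u,v_t\rangle\neq 0$. Then $\kappa_tu=\langle u,v_t\rangle v_t$ has
non-zero image in $D^\mu$, so $y_\lambda D^\mu\neq0$. Hence
$\ell(D_\lambda)=\lambda$.

The last assertion holds because $RD_\lambda$ is irreducible by
Lemma~\ref{irred} and has label $(\lambda_2,\lambda_3,\dots)$.
\end{proof}

\section{Removing a row and a column}\label{S:commute}

For a positive integer $a$, let $\epsilon(a)=0$ if $a=0$ in $k$, and
$\epsilon(a)=1$ otherwise. For an irreducible module $D$, write
$$
a(D)=r(D)+s(RD)
$$
for the number of letters lost in passing from $D$ to $CRD$.

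\begin{theorem}\label{commute}
Let $D$ be an irreducible $kS_X$-module with $X\neq\varnothing$. Then
$$
s(RD)=s(D)-\epsilon(a(D)),\qquad r(CD)=r(D)-\epsilon(a(D)),
$$
and $CRD\cong RCD$.
\end{theorem}

\begin{proof}
Write $r=r(D)$, $s=s(D)$ and $a=a(D)$. Since $RD$ and $CD$ are subspaces of
$D$, we have $s(RD)\leq s$ and $r(CD)\leq r$. Throughout the proof, $A$ and
$B$ are subsets of $X$ with $|A|=r$ and $|B|=s$.

\smallskip
\noindent{\bf Case 1.} {\em There are disjoint $A,B$ with $x_Ay_BD\neq0$.}
\smallskip

Then $s(RD)=s$, $r(CD)=r$ and $a=r+s$, and the space $x_Ay_BD=y_Bx_AD$ is
both $RCD$ and $CRD$. The element $\sum_{i\in A,\,j\in B}(i\;j)$ acts on this
space as $-s$ by (\ref{maxx}), and as $r$ by (\ref{maxy}). So $a=0$ in $k$,
as required.

\smallskip
\noindent{\bf Case 2.} {\em There are no such disjoint sets.}
\smallskip

Then $s(RD)<s$ and $r(CD)<r$. Being irreducible, $D$ is the sum of the spaces
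$y_BD$ over all $B$. Hence $x_Ay_BD\neq0$ for some $A,B$, and $|A\cap B|=1$ by
(\ref{vanish}). For the same reason $y_Bx_AD\neq0$ for some pair with
$|A\cap B|=1$. All such pairs are conjugate, so we may fix one pair for which
both spaces are non-zero. Write $A\cap B=\{h\}$, $A_0=A\setminus\{h\}$,
$B_0=B\setminus\{h\}$, and put
$$
U=x_Ay_{B_0}D,\qquad U'=x_{A_0}y_BD,\qquad e=e_{A_0,h},\qquad f=f_{B_0,h}.
$$
By (\ref{coset}),
$$
0\neq x_Ay_BD=eU'\subseteq U,\qquad 0\neq y_Bx_AD=fU\subseteq U'.
$$
In particular $U$ and $U'$ are non-zero. It follows that $s(RD)=s-1$,
$r(CD)=r-1$ and $a=r+s-1$, and that $U=CRD$ and $U'=RCD$. By
Lemma~\ref{irred}, these are irreducible modules for
$S_{X\setminus(A\cup B)}$. This group commutes with $e$ and $f$, so the
non-zero maps $e:U'\to U$ and $f:U\to U'$ are isomorphisms.

It remains to see that $a\neq0$ in $k$. Let $u\in U$. It is fixed by $S_A$, so
$eu=ru$. For $i\in A_0$ and $j\in B_0$ we have
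$(i\;h)(h\;j)u=(i\;j)(i\;h)u=(i\;j)u$, so (\ref{maxx}) gives
$$
e\,(h\;j)\,u=\sum_{i\in A}(i\;j)\,u=-u.
$$
Therefore $efu=ru+(s-1)u=au$. Since $ef$ is an automorphism of $U$, we are
done.
\end{proof}

\begin{remark}\label{credit}
(i) The operators $e$ and $f$ play the part of a pair of opposite odd root
vectors of $\mathfrak{gl}(n|n)$. The dichotomy in Theorem~\ref{commute} and
the identity $ef=a$ are modeled on Serganova's lemma, as presented in
\cite[Lemma 4.2]{BK}.

(ii) Row removal for irreducible modules is an old idea. Lemmas~\ref{irred}
and \ref{label} are symmetric group versions of a property of irreducible
$GL(n)$-modules which is familiar from the work of James \cite{J2} and Smith
\cite{S}, and the proof of Lemma~\ref{irred} imitates the usual highest
weight argument. Hemmer \cite{H} has studied row removal using the related
functor of $S_A$-fixed points.
\end{remark}

\section{The Mullineux conjecture}\label{S:mull}

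We state Mullineux's rule in its transposed form, following \cite[\S6]{BK}.
Let $\lambda\neq0$ be a partition, with nodes $(i,j)$ for
$1\leq j\leq\lambda_i$; the row index $i$ increases downwards. Its \emph{rim}
consists of the nodes $(i,j)$ for which $(i+1,j+1)$ is not a node. This is a
path from the bottom of the first column to the end of the first row, each
step going up or to the right. Walk along it, marking nodes in
\emph{segments} of $p$ consecutive nodes. The first segment begins where the
path does. When a segment is completed in column $j$, skip the rest of that
column and begin a new segment at the lowest node of column $j+1$, or stop if
there is no such column. The last segment may be cut short by the end of the
path; for $p=0$ there is a single segment, which we regard as cut short. The
marked nodes form the \emph{$p$-rim}. Note that the lowest node of every
column is marked.

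Let $a(\lambda)$ be the size of the $p$-rim, and let $\lambda^\circ$ be the
sequence of row lengths left after deleting it. For restricted $\lambda$,
iterate: put $\lambda^{(1)}=\lambda$ and
$\lambda^{(i+1)}=(\lambda^{(i)})^\circ$, until $\lambda^{(m+1)}=0$. The
\emph{Mullineux symbol} is
$$
G(\lambda)=\begin{pmatrix}a_1&\cdots&a_m\\ r_1&\cdots&r_m\end{pmatrix},
\qquad a_i=a(\lambda^{(i)}),\quad r_i=\lambda^{(i)}_1,
$$
and $G(0)$ is empty. The \emph{Mullineux conjugate} $\mx(\lambda)$ is the
restricted partition whose symbol is obtained from $G(\lambda)$ by replacing
each $r_i$ with
\begin{equation}\label{rule}
a_i-r_i+\epsilon(a_i).
\end{equation}
Mullineux \cite{M} showed that these definitions make sense. We will not need
to assume this, see Remark~\ref{last}(i).

All that we use about $p$-rims is the following recursion. The same
observation is made in the course of proving \cite[Lemma 6.2]{BK}.

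\begin{lemma}\label{rim}
Let $\lambda\neq 0$ be a partition and $\mu=(\lambda_2,\lambda_3,\dots)$. If
$\mu=0$, then $\lambda^\circ=0$. Otherwise,
$$
\lambda^\circ=\bigl(\mu_1-\epsilon(a(\mu)),\ \mu^\circ_1,\ \mu^\circ_2,\ \dots\bigr).
$$
\end{lemma}

\begin{proof}
The nodes $(1,j)$ with $j>\mu_1$ are lowest in their columns, so they are
marked. This settles the case $\mu=0$. If $\mu\neq0$, the rim of $\lambda$ is
the rim of $\mu$, moved down one row, followed by
$(1,\mu_1),\dots,(1,\lambda_1)$. So below the first row the marking is that of
$\mu$, and only the node $(1,\mu_1)$ is in doubt. The last segment of $\mu$
ends in column $\mu_1$. If $\epsilon(a(\mu))=0$, this segment is complete and
$(1,\mu_1)$ is skipped. If $\epsilon(a(\mu))=1$, it was cut short by the end of
the rim of $\mu$, so in $\lambda$ it continues to $(1,\mu_1)$.
\end{proof}

Theorem~\ref{commute} says that the operation $CR$ obeys the same recursion.

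\begin{theorem}\label{removal}
Let $\lambda\neq0$ be a restricted partition. Then $\lambda^\circ$ is a
restricted partition, $CRD_\lambda\cong D_{\lambda^\circ}$ and
$a(D_\lambda)=a(\lambda)$.
\end{theorem}

\begin{proof}
The module $CRD_\lambda$ is irreducible, so by Lemma~\ref{label} it suffices to
show that its label is $\lambda^\circ$; the last statement then follows by
counting letters. We use induction on the number of rows. Put
$\mu=(\lambda_2,\lambda_3,\dots)$, so that $CRD_\lambda\cong CD_\mu$ by
Lemma~\ref{label}. If $\mu=0$, the label is $0=\lambda^\circ$. Otherwise,
Theorem~\ref{commute} for $D_\mu$ and the induction hypothesis give
$$
r(CD_\mu)=\mu_1-\epsilon(a(\mu)),\qquad
RCD_\mu\cong CRD_\mu\cong D_{\mu^\circ}.
$$
So the label of $CD_\mu$ is
$(\mu_1-\epsilon(a(\mu)),\mu_1^\circ,\mu_2^\circ,\dots)$, which is
$\lambda^\circ$ by Lemma~\ref{rim}.
\end{proof}

The conjecture is now immediate.

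\begin{theorem}\label{main}
For every restricted partition $\lambda$, we have
$D_\lambda\otimes\sgn\cong D_{\mx(\lambda)}$.
\end{theorem}

\begin{proof}
Let $\nu$ be the restricted partition with $D_\lambda\otimes\sgn\cong D_\nu$.
We show by induction on $|\lambda|$ that $G(\nu)$ is obtained from
$G(\lambda)$ by the rule (\ref{rule}). There is nothing to prove if
$\lambda=0$. Otherwise, Theorem~\ref{removal}, (\ref{twist}) and
Theorem~\ref{commute} give
$$
D_{\nu^\circ}\cong CR(D_\lambda\otimes\sgn)\cong (RCD_\lambda)\otimes\sgn
\cong D_{\lambda^\circ}\otimes\sgn.
$$
By induction, the rule therefore holds in all columns of the symbols after the
first. Also $|\nu^\circ|=|\lambda^\circ|$, so $a(\nu)=a(\lambda)$. Finally, the
same two theorems and Lemma~\ref{label} give
$$
\nu_1=r(D_\lambda\otimes\sgn)=s(D_\lambda)
=s(RD_\lambda)+\epsilon(a(\lambda))
=a(\lambda)-\lambda_1+\epsilon(a(\lambda)),
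$$
which is the rule for the first column.
\end{proof}

\begin{remark}\label{last}
(i) The proof just given produces a restricted partition with the symbol
prescribed by (\ref{rule}). To see that there is only one, it is enough to
recover a partition $\lambda\neq 0$ from $\lambda_1$, $a(\lambda)$ and
$\lambda^\circ$. With $\mu=(\lambda_2,\lambda_3,\dots)$, the number
$b=a(\lambda)-\lambda_1+\lambda^\circ_1$ counts the marked nodes below the
first row. If $b=0$, then $\mu=0$. Otherwise Lemma~\ref{rim} shows that
$a(\mu)=b$, $\mu_1=\lambda_1^\circ+\epsilon(b)$ and
$\mu^\circ=(\lambda_2^\circ,\lambda_3^\circ,\dots)$, and we continue with
$\mu$. Thus $\mx$ is well defined.

(ii) Mullineux's original map on $p$-regular partitions is
$\mu\mapsto\mx(\mu')'$. By (\ref{Ddef}), Theorem~\ref{main} says that
$D^\mu\otimes\sgn\cong D^{\mx(\mu')'}$, which is the conjecture as it was
posed in \cite{M}.
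\end{remark}

\end{document}
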